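\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\Jst}{J_{\rm st}}
\newcommand{\Irel}{I_{\rm rel}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}

\title{Log-concavity and the sharp rate of Fisher information convergence in the high-dimensional Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
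\noindent We determine the worst-case rate at which Fisher information converges in the Central Limit Theorem for log-concave random vectors, uniformly in the dimension and with no smoothness assumption. If $U_n$ is the normalized sum of $n \geq 3$ independent isotropic log-concave vectors in $\re^d$, we prove that its Fisher information matrix satisfies $\det \JJ(U_n)^{1/d} \leq 1 + 2/n + C/n^2$, where $C$ is an absolute constant. For $n \geq C \log(2d)$, the relative Fisher information of $U_n$ is at most $d(2/n + C/n^2)$. Products of exponential laws show that, in every dimension, neither the constant $2$ nor the condition $n \geq 3$ can be improved.
\end{abstract}

\section{Introduction}

Let $Y_1, Y_2, \ldots$ be independent random vectors in $\re^d$ with log-concave densities. We take them to be isotropic (mean $0$ and covariance $\Id$), but they need not be identically distributed. Put $S_n := Y_1 + \ldots + Y_n$ and $U_n := S_n/\sqrt{n}$. Our question is how close the Fisher information of $U_n$ must be to that of a Gaussian, in terms of $n$ and $d$ alone. The letters $C$ and $c$ denote positive absolute constants, whose values may change between appearances.

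\begin{definition} \label{def:fisher}
Let $X \in \re^d$ have density $p$ and covariance $\Sigma$. If $\sqrt{p} \in H^1(\re^d)$, the Fisher information matrix of $X$ is $\JJ(X) := 4 \int \nabla \sqrt{p} \, (\nabla \sqrt{p})^T$. We write $J(X) := \tr \JJ(X)$, and define the standardized and the relative Fisher information by
\begin{equation}
\Jst(X) := \det \left( \Sigma \JJ(X) \right)^{1/d} - 1, \qquad \Irel(X) := \tr \left( \Sigma \JJ(X) \right) - d.
\end{equation}
If $\sqrt{p} \notin H^1(\re^d)$, then $J$, $\Jst$ and $\Irel$ are infinite.
\end{definition}

Both $\Jst$ and $\Irel$ are affine invariants, and for $d=1$ both reduce to the standardized Fisher information of \cite{JB, johnson}. Let $h$ denote differential entropy, and $D(X)$ the relative entropy from $X$ to the Gaussian with the same mean and covariance. Then
\begin{equation} \label{eq:chain}
0 \leq \frac{2}{d} D(X) \leq \log(1 + \Jst(X)) \leq \Jst(X) \leq \frac{1}{d} \Irel(X).
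\end{equation}
Here the second step is Stam's isoperimetric inequality \cite{stam, DCT} optimized over linear images of $X$, and the last is the arithmetic--geometric mean inequality.

For identically distributed $Y_i \sim Y$ on the line, Artstein, Ball, Barthe and Naor \cite{ABBN} and Johnson and Barron \cite{JB} obtained the order $1/n$ from a Poincar\'{e} inequality. Johnson \cite{johnson} traced this rate to a gap $\Theta^{(2)}$ in the spectrum of the maximal correlation operator, proving that
\begin{equation} \label{eq:johnson}
\Jst(U_n) \leq \frac{\Jst(Y)}{1 + \Theta^{(2)}(n-1)}.
\end{equation}
He asked for extensions to $\re^d$ and to summands with different laws. In $\re^d$, with $C_P$ the Poincar\'{e} constant of $Y$, Deng, Wang and Xu \cite{DWX} proved that
\begin{equation} \label{eq:DWX}
\Irel(U_n) \leq \frac{2 d C_P}{2 d C_P + n - 1} \, \Irel(Y).
\end{equation}
For log-concave $Y$, Bizeul \cite{bizeul}, following Ball and Nguyen \cite{BN}, showed that $\Irel(U_2) \leq (1 - 1/(8C_P)) \Irel(Y)$. Now that the Kannan--Lov\'{a}sz--Simonovits conjecture has been proved (see \cite{BKL}), this gives $\Irel(U_n) \leq C n^{-c} \Irel(Y)$.

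All these bounds are multiples of the Fisher information of one summand. That quantity is infinite for the uniform law on any convex body, and it is unbounded even among smooth log-concave laws \cite[Example 3.4]{DWX}. Our main result does not involve it, and has the optimal dependence on $n$ and $d$, including the leading constant.

\begin{theorem} \label{thm:main}
Let $Y_1, \ldots, Y_n$ be independent isotropic log-concave random vectors in $\re^d$. For every $d \geq 1$ and $n \geq 3$,
\begin{equation} \label{eq:main}
\Jst(U_n) \leq \frac{2}{n} + \frac{C}{n^2}.
\end{equation}
Further,
\begin{equation} \label{eq:main2}
\Irel(U_n) \leq d \left( \frac{2}{n} + \frac{C}{n^2} \right) + C d^4 e^{-cn},
\end{equation}
and the last term can be omitted when $n \geq C \log(2d)$.
\end{theorem}

By affine invariance, the same holds for any common covariance matrix. The matching lower bound is a short calculation.

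\begin{example} \label{ex:exp}
Let the $Y_i$ have independent centred exponential coordinates. The $\Gamma(n,1)$ law has variance $n$, and its Fisher information is $1/(n-2)$ for $n \geq 3$ and infinite for $n \leq 2$. Hence in every dimension $\Jst(U_2) = \infty$, while for $n \geq 3$
$$ \Jst(U_n) = \frac{1}{d} \Irel(U_n) = \frac{2}{n-2}. $$
\end{example}

So the supremum of $\Jst(U_n)$ over all isotropic log-concave summands, in any one dimension or in all dimensions together, is $2/n + O(1/n^2)$. In the same way, $\Irel(U_n) \to 0$ uniformly over such summands if and only if $d/n \to 0$. Through \eqref{eq:chain} we also obtain $D(U_n) \leq d/n + Cd/n^2$. Earlier entropic bounds in high dimension can be found in \cite{CFP, EMZ, DWX, maitre}.

The main obstacle is to show that a fixed number of convolutions creates regularity at a cost which does not grow with $d$. On the line, Bobkov, Chistyakov and G\"{o}tze \cite{BCG} bounded the Fisher information of three summands by the total variation norms of their densities. The next theorem shows that three log-concave summands are enough in every dimension. We write $Z_G$ for a centred Gaussian vector with covariance $G$, independent of all other vectors present, and abbreviate $Z_{s \Id}$ to $Z_s$.

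\begin{theorem} \label{thm:three}
Under the assumptions of Theorem \ref{thm:main}, $J(S_n) < \infty$, and for $0 < \delta \leq 1$
\begin{equation} \label{eq:three}
\tr \left[ \big( \JJ(S_n) - \JJ(S_n + Z_\delta) \big)^{1/4} \right] \leq C d \, \delta^{1/640}.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} is deduced from Theorem \ref{thm:three} and Proposition \ref{prop:smooth}, which treats summands containing an exponentially small Gaussian component.

To indicate the strength of \eqref{eq:main}, we note that its case $n=3$ already contains two recent theorems of convex geometry. Take $Y_1, Y_2, Y_3 \sim Y$. Since $h(S_3/3) \leq h(Y)$ by \cite{CZ}, we have $D(Y) \leq D(U_3) + (d/2) \log 3 \leq Cd$, which is the slicing theorem of Klartag and Lehec \cite{KL}. Next let $Y$ be uniform on a convex body $\Omega$, and apply a volume-preserving linear map which makes $\JJ(S_3)$ scalar. Testing against the square root of the density of $S_3/3$ bounds the first Dirichlet eigenvalue of the image of $\Omega$ by
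$$ \frac{d}{4} \det \JJ(S_3/3)^{1/d} \leq C d \, (\det {\rm Cov}\, Y)^{-1/d} \leq C d \, |\Omega|^{-2/d}. $$
This is the affine reverse Faber--Krahn inequality of Colbrook and Stepaniants \cite{CS}, whose proof also uses the decay of information along sums.

We use neither of these theorems, nor the Kannan--Lov\'{a}sz--Simonovits bound. Apart from classical facts, our only input is Letwin's inequality \cite{letwin} for Fathi's Stein kernel \cite{fathi}, stated as Theorem \ref{thm:letwin}; see also the closely related work of Chen and Klartag \cite{CK}. The score of a sum was expressed through Stein kernels by Nourdin, Peccati and Swan \cite{NPS}, and we borrow a convexity argument from Cover and Zhang \cite{CZ} and a comparison of Hessians from Ball and Nguyen \cite{BN}. The principal new steps are a cyclic arrangement of the summands which yields the constant $2$ (Lemma \ref{lem:recursion}), a variational choice of Gaussian noise (Proposition \ref{prop:position}), and a multiplicative bound on the dissipation of Fisher information (Lemma \ref{lem:hessian}).

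Section \ref{sec:defs} collects the facts that we quote. Section \ref{sec:projection} proves the sharp rate for slightly smoothed summands. In Section \ref{sec:entropy} we bound the entropy gained from a small Gaussian perturbation and choose the shape of that perturbation. Section \ref{sec:three} proves Theorem \ref{thm:three}, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:future} describes what is left open.

\section{Score function and Stein kernel definitions} \label{sec:defs}

We write $\| \cdot \|$ for the Hilbert--Schmidt norm and $\preceq$ for the positive semi-definite order. Note that $0 \preceq G \preceq G'$ implies $\|G\| \leq \|G'\|$.

\begin{definition}
For $s > 0$, we call $X$ $s$-smooth if it has the law of $X_0 + Z_s$ with $X_0$ log-concave, and smooth if this holds for some $s$. In this case we write its density as $e^{-V_X}$, and put
$$ \varrho_X := \nabla V_X(X), \qquad N_X := \nabla^2 V_X(X), \qquad K(X) := \ep \| N_X \|^2. $$
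\end{definition}

Our score $\varrho_X$ has the opposite sign to that of \cite{johnson}. If $X$ is $s$-smooth, then so is its sum with any independent log-concave vector, and
\begin{equation} \label{eq:hessbd}
0 \preceq \nabla^2 V_X \preceq s^{-1} \Id.
\end{equation}
The lower bound holds because convolution preserves log-concavity, and the upper bound because $N_X = s^{-1} \Id - s^{-2} {\rm Cov}(X_0 | X)$. In particular $\varrho_X$ has moments of all orders, and $\ep \nabla f(X) = \ep [ f(X) \varrho_X ]$ for every $C^1$ function $f$ with bounded gradient. This gives
$$ \ep \varrho_X = 0, \qquad \ep \varrho_X X^T = \Id, \qquad \JJ(X) = \ep \varrho_X \varrho_X^T = \ep N_X. $$

We shall use the following classical facts; see \cite{stam, barron, DCT, madiman, villani}. Here $X$ has a log-concave density, and $X$, $W$, $W'$ are independent with finite second moments.
\begin{enumerate}
\item For invertible $L$ we have $\JJ(LX) = L^{-T} \JJ(X) L^{-1}$. Also $\JJ(X+W) \preceq \JJ(X)$ when $J(X) < \infty$, and
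\begin{equation} \label{eq:submod}
0 \leq h(X+W+W') - h(X+W) \leq h(X+W') - h(X).
\end{equation}
\item As $s \downarrow 0$, we have $h(X+Z_s) \to h(X)$ and $J(X+Z_s) \to J(X)$, whether or not $J(X)$ is finite.
\item If $J(X) < \infty$ and $G \succeq 0$, the de Bruijn identity and the monotonicity of $\JJ$ give
\begin{equation} \label{eq:debruijn}
\tfrac{1}{2} \tr \big( G \JJ(X+Z_G) \big) \leq h(X+Z_G) - h(X) \leq \tfrac{1}{2} \tr \big( G \JJ(X) \big).
\end{equation}
\item For $s > 0$,
\begin{equation} \label{eq:dissipation}
\frac{d}{ds} J(X+Z_s) = - K(X+Z_s).
\end{equation}
\end{enumerate}

\begin{theorem}[Fathi \cite{fathi}, Letwin {\cite[Theorem 2.5]{letwin}}] \label{thm:letwin}
Any isotropic log-concave $Y$ can be coupled with a random symmetric matrix $H \succeq 0$ such that
\begin{equation} \label{eq:stein}
\ep [ Y f(Y) ] = \ep [ H \nabla f(Y) ]
\end{equation}
for every $C^1$ function $f$ with bounded gradient, and
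\begin{equation} \label{eq:letwin}
\ep \tr (GHGH) \leq 2 \|G\|^2 \mbox{\;\;\; for every fixed symmetric $G$.}
\end{equation}
\end{theorem}

In \cite{letwin} the density is assumed to be $e^{-V}$ on a bounded convex set, with $V$ smooth and convex near its closure, and $H$ is the Hessian of the moment map. The form above follows by taking limits. Indeed, a general $Y$ is a weak limit of isotropic vectors $Y^{(j)}$ of that kind (add a small Gaussian, restrict to a large ball and renormalize). The $Y^{(j)}$ have bounded fourth moments and $\ep \|H^{(j)}\|^2 \leq 2d$, so a subsequence of $(Y^{(j)}, H^{(j)})$ converges in law. Then \eqref{eq:stein} passes to the limit by uniform integrability, and \eqref{eq:letwin} by Fatou's lemma, since $\tr(GHGH) = \|H^{1/2} G H^{1/2}\|^2 \geq 0$.

We call $H$ a Stein kernel for $Y$. Taking $f$ linear in \eqref{eq:stein} shows that $\ep H = \Id$.

\begin{corollary} \label{cor:contraction}
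The operator $\TT(G) := \ep \left[ (\Id - H) G (\Id - H) \right]$ on symmetric matrices satisfies $\| \TT(G) \| \leq \|G\|$. In particular $\| \ep H^2 \| \leq 2 \sqrt{d}$.
\end{corollary}
\begin{proof}
The operator is self-adjoint for the Hilbert--Schmidt inner product, and its quadratic form $\tr( G \TT(G) ) = \ep \tr(GHGH) - \|G\|^2$ lies between $-\|G\|^2$ and $\|G\|^2$. For the last claim, $\ep H^2 = \Id + \TT(\Id)$.
\end{proof}

\section{Projection of the score function on convolution} \label{sec:projection}

In this section the isotropic vectors $Y_1, \ldots, Y_n$ are also assumed to be smooth. Choose Stein kernels so that the pairs $(Y_i, H_i)$ are independent. Put $R_i := \Id - H_i$, and let $\TT_i$ be the corresponding operator. For $A \subseteq \{1, \ldots, n\}$ write $S_A := \sum_{i \in A} Y_i$ and $\varrho_A := \varrho_{S_A}$. The following representation is of the type used in \cite{NPS}.

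\begin{lemma} \label{lem:score}
If $i \in A$ and $A'$ is a non-empty subset of $A \setminus \{i\}$, then
\begin{equation} \label{eq:score}
\varrho_A = \ep \left[ Y_i + R_i \varrho_{A'} \, | \, S_A \right].
\end{equation}
\end{lemma}
\begin{proof}
Let $f \in C_c^\infty(\re^d)$. Applying \eqref{eq:stein} in the variable $Y_i$, and integrating by parts in the variable $S_{A'}$, we find
$$ \ep \nabla f(S_A) = \ep [ H_i \nabla f(S_A) ] + \ep [ R_i \nabla f(S_A) ] = \ep [ Y_i f(S_A) ] + \ep [ R_i \varrho_{A'} f(S_A) ]. $$
The left side equals $\ep [ \varrho_A f(S_A) ]$.
\end{proof}

By the Cram\'{e}r--Rao bound, $|A| \JJ(S_A) - \Id \succeq 0$. We measure its size by
$$ \mu_k := \frac{1}{\sqrt{d}} \max_{|A| = k} \left\| k \JJ(S_A) - \Id \right\|. $$
We now average \eqref{eq:score} over $i$ in two ways. The first reduces a large Fisher information exponentially fast. The second gives the sharp constant once the Fisher information is moderate.

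\begin{lemma} \label{lem:recursion}
If $A$ is obtained from a non-empty set $A'$ by adding two new indices, then
\begin{equation} \label{eq:rec1}
\| \JJ(S_A) \| \leq \tfrac{1}{2} \sqrt{d} + \tfrac{1}{2} \| \JJ(S_{A'}) \|.
\end{equation}
Further, for $3 \leq k \leq n$ and $m = \lfloor (k-1)/2 \rfloor$,
\begin{equation} \label{eq:rec2}
\mu_k \leq \frac{1 + \mu_m}{m}.
\end{equation}
\end{lemma}
\begin{proof}
Call the new indices $i$ and $j$. By Lemma \ref{lem:score}, $\varrho_A$ is a conditional expectation of $\frac{1}{2} (Y_i + Y_j + R_i \varrho_{A'} + R_j \varrho_{A'})$. The four terms are centred and uncorrelated, because $(Y_i,R_i)$, $(Y_j,R_j)$ and $\varrho_{A'}$ are independent and centred. Conditional expectation decreases the second moment matrix, so
$$ \JJ(S_A) \preceq \tfrac{1}{2} \Id + \tfrac{1}{4} \TT_i( \JJ(S_{A'}) ) + \tfrac{1}{4} \TT_j( \JJ(S_{A'}) ). $$
Corollary \ref{cor:contraction} now gives \eqref{eq:rec1}.

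For \eqref{eq:rec2}, let $|A| = k$. Arrange the elements of $A$ on a circle, and let $A_i$ consist of the $m$ elements which follow $i$. Averaging \eqref{eq:score} over all $i \in A$,
\begin{equation} \label{eq:cyclic}
\varrho_A - \frac{S_A}{k} = \ep \Big[ \frac{1}{k} \sum_{i \in A} R_i \varrho_{A_i} \, \Big| \, S_A \Big].
\end{equation}
Since $2m < k$, for $i \neq j$ we cannot have both $i \in A_j$ and $j \in A_i$. If, say, $i \notin A_j$, then the centred matrix $R_i$ is independent of $(\varrho_{A_i}, R_j, \varrho_{A_j})$. Hence the terms of the sum in \eqref{eq:cyclic} are uncorrelated. The left side of \eqref{eq:cyclic} has second moment matrix $\JJ(S_A) - \Id/k$, so
$$ 0 \preceq k \JJ(S_A) - \Id \preceq \frac{1}{k} \sum_{i \in A} \TT_i( \JJ(S_{A_i}) ). $$
We conclude using Corollary \ref{cor:contraction} and $\| \JJ(S_{A_i}) \| \leq \sqrt{d} (1 + \mu_m)/m$.
\end{proof}

\begin{proposition} \label{prop:smooth}
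If $n \geq 70$ and each $Y_i$ is $2^{-n/20}$-smooth, then
$$ \frac{1}{d} \Irel(U_n) \leq \mu_n \leq \frac{2}{n-2} \left( 1 + \frac{20}{n-6} \right). $$
\end{proposition}
\begin{proof}
The first inequality is Cauchy--Schwarz. By \eqref{eq:hessbd} we have $\| \JJ(S_A) \| \leq 2^{n/20} \sqrt{d}$ for every non-empty $A$. Starting from a set of size one or two and iterating \eqref{eq:rec1}, we obtain
$$ \| \JJ(S_A) \| \leq \sqrt{d} \left( 1 + 2^{1 - |A|/2} \, 2^{n/20} \right). $$
Hence $\mu_k \leq 3k$ for $k \geq n/10$. Put $n_0 = n$ and $n_{j+1} = \lfloor (n_j - 1)/2 \rfloor$. Then $n_1 \geq (n-2)/2$, $n_2 \geq (n-6)/4$ and $n_3 \geq (n-14)/8 \geq n/10$. Three applications of \eqref{eq:rec2} give in turn $\mu_{n_2} \leq 4$, $\mu_{n_1} \leq 5/n_2$ and $\mu_n \leq (1 + 5/n_2)/n_1$.
\end{proof}

\section{Behaviour of the entropy under small perturbations} \label{sec:entropy}

We now drop the smoothness assumption. We first show that a small amount of Gaussian noise changes the entropy of a log-concave vector very little per coordinate. The idea is to imitate the noise by an average of copies of the vector itself, for which convexity can be used as in \cite{CZ}. The quality of the imitation is governed by the following lemma.

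\begin{lemma} \label{lem:small}
Let $H$ be a Stein kernel as in Theorem \ref{thm:letwin}, let $\ol{H}$ be the average of $k$ independent copies of $H$, and let $\nu$ be the number of eigenvalues of $\ol{H}$ below $1/2$. Then $\ep \nu \leq C d k^{-3/2}$.
\end{lemma}
\begin{proof} This is a fourth moment calculation, given in Appendix \ref{sec:smallpf}. \end{proof}

\begin{proposition} \label{prop:entropy}
If $Y$ is isotropic and log-concave, then for $0 < s \leq 1$
$$ h(Y + Z_s) - h(Y) \leq C d \, s^{3/8}. $$
\end{proposition}
\begin{proof}
Put $X = Y + Z_s$, $k = \lceil s^{-1/4} \rceil$ and $\epsilon = \sqrt{ks}$. Let $(\ol{Y}, \ol{H})$ be the average of $k$ independent copies of $(Y,H)$, independent of $X$, and put $T = X + \epsilon \ol{Y}$. Both $X$ and $T$ are $s$-smooth. For any convex $V$ of at most quadratic growth, Jensen's inequality gives
\begin{equation} \label{eq:jensen}
\ep V(\ol{Y}) \leq \ep V(Y) \leq \ep V(X) \leq \ep V(T).
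\end{equation}
Non-negativity of relative entropy, convexity of $V_X$ and \eqref{eq:jensen} show that
$$ h \Big( \frac{T}{1+\epsilon} \Big) \leq \ep V_X \Big( \frac{X + \epsilon \ol{Y}}{1+\epsilon} \Big) \leq \ep V_X(X) = h(X). $$
Therefore
\begin{equation} \label{eq:CZ}
h(T) - h(X) \leq d \log(1+\epsilon) \leq \epsilon d.
\end{equation}

Next we bound $J(T)$. Convexity of $V_T$ and \eqref{eq:jensen} give
$$ \ep \langle \varrho_T, \ol{Y} - T \rangle \leq \ep V_T(\ol{Y}) - \ep V_T(T) \leq 0, $$
so that $\ep \langle \varrho_T, \ol{Y} \rangle \leq \ep \langle \varrho_T, T \rangle = d$. Applying \eqref{eq:stein} to each of the $k$ copies shows that $\ep \langle \varrho_T, \ol{Y} \rangle = (\epsilon/k) \, \ep \tr(\ol{H} N_T)$. Since $sk = \epsilon^2$, we deduce that $s \, \ep \tr(\ol{H} N_T) \leq \epsilon d$. Let $\Pi$ be the spectral projection of $\ol{H}$ for the eigenvalues below $1/2$. Then $\Id \preceq 2 \ol{H} + \Pi$, and \eqref{eq:hessbd} gives
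\begin{equation} \label{eq:JT}
s J(T) = s \, \ep \tr N_T \leq 2 \epsilon d + \ep \nu.
\end{equation}

Combining \eqref{eq:debruijn}, \eqref{eq:CZ} and \eqref{eq:JT},
$$ h(Y + Z_{2s}) - h(Y + Z_s) \leq h(T + Z_s) - h(X) \leq \frac{s}{2} J(T) + \epsilon d \leq 2 \epsilon d + \frac{1}{2} \ep \nu. $$
Here $\epsilon \leq \sqrt{2} s^{3/8}$, and $\ep \nu \leq C d s^{3/8}$ by Lemma \ref{lem:small}. The result follows by applying this bound with $s/2, s/4, \ldots$ in place of $s$ and summing.
\end{proof}

All that matters about the exponent $3/8$ is that it exceeds $1/3$. We fix a number between the two, namely
$$ a := 7/20. $$
Through \eqref{eq:debruijn}, Proposition \ref{prop:entropy} controls the trace of $\JJ(Y+Z_s)$. In the next section we need control in every direction, and we obtain it by changing the shape of the noise. The construction is in the spirit of Pisier's regular $M$-ellipsoids \cite{pisier} and Bobkov's maximal Gaussian measure position \cite{bobkov}.

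\begin{proposition} \label{prop:position}
For isotropic log-concave $Y_1, Y_2, Y_3$ there is a matrix $0 \prec B \preceq \Id$ such that
\begin{equation} \label{eq:pos1}
\JJ(Y_i + Z_{sB}) \preceq s^{a-1} B^{-1} \mbox{\;\;\; for $i = 1,2,3$ and $0 < s \leq 1$,}
\end{equation}
and
\begin{equation} \label{eq:pos2}
\tr B^{-1/3} \leq Cd.
\end{equation}
\end{proposition}
\begin{proof}
For $0 \prec B \preceq \Id$ define
$$ \Phi(B) := \sum_{i=1}^3 \int_0^1 \big( h(Y_i + Z_{tB}) - h(Y_i) \big) \, t^{-1-a} \, dt. $$
Since $a < 3/8$, Proposition \ref{prop:entropy} gives
\begin{equation} \label{eq:Phi}
\Phi(u \Id) \leq C d \, u^{3/8} \mbox{\;\;\; for $0 < u \leq 1$.}
\end{equation}
The integrand is non-negative, and is continuous and increasing in $B$, so $\Phi$ is continuous by dominated convergence. The function $\Phi(B) - \frac{1}{2} \log \det B$ therefore has compact sublevel sets in $\{ 0 \prec B \preceq \Id \}$. Let $B$ be a minimizer.

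Take $G \succeq 0$, and compare $B$ with $B - \epsilon G$ for small $\epsilon > 0$. The left inequality of \eqref{eq:debruijn} and minimality give
$$ \frac{\epsilon}{2} \sum_{i=1}^3 \int_0^1 \tr \big( G \JJ(Y_i + Z_{tB}) \big) \, t^{-a} \, dt \leq \Phi(B) - \Phi(B - \epsilon G) \leq \frac{1}{2} \log \frac{\det B}{\det (B - \epsilon G)}. $$
Divide by $\epsilon$ and let $\epsilon \to 0$. Since $G$ is arbitrary, for each $i$
$$ \int_0^1 \JJ(Y_i + Z_{tB}) \, t^{-a} \, dt \preceq B^{-1}. $$
The integrand decreases in $t$, so the integral over $(0,s)$ is at least $s^{1-a} \JJ(Y_i + Z_{sB})$. This proves \eqref{eq:pos1}.

Now let $b_1, \ldots, b_d$ be the eigenvalues of $B$. For $0 < u \leq 1$, form $B_u$ by replacing each $b_j$ by $\max(b_j,u)$. Then $B_u \preceq \Id$ and $B \preceq B_u \preceq B + u \Id$. Minimality, \eqref{eq:submod} and \eqref{eq:Phi} give
$$ \frac{1}{2} \sum_{j : b_j < u} \log \frac{u}{b_j} \leq \Phi(B_u) - \Phi(B) \leq \Phi(u \Id) \leq C d \, u^{3/8}. $$
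Hence at most $C d u^{3/8}$ of the $b_j$ are less than or equal to $u/2$. Since $3/8 > 1/3$, summing over dyadic values of $u$ yields \eqref{eq:pos2}.
\end{proof}

\section{Fisher information of three summands} \label{sec:three}

By \eqref{eq:dissipation}, the Fisher information of a vector is the integral of $K$ along the heat flow. The next lemma bounds $K$ for a sum by a product involving both parts, so that each summand contributes its own gain in regularity.

\begin{lemma} \label{lem:hessian}
Let $X$ be $s$-smooth, and let $W$ be log-concave and independent of $X$. Then
\begin{equation} \label{eq:Kmono}
K(X+W) \leq K(X).
\end{equation}
If $W$ is smooth, then also
\begin{equation} \label{eq:Kprod}
K(X+W)^2 \leq \frac{1}{s} \, J(X+W) \, \tr \big( \JJ(X) \JJ(W) \big).
\end{equation}
\end{lemma}
\begin{proof}
Put $S = X + W$. Differentiating the convolution once and twice gives
$$ \varrho_S = \ep [ \varrho_X | S ], \qquad \varrho_S \varrho_S^T - N_S = \ep [ \varrho_X \varrho_X^T - N_X | S ]. $$
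Hence $N_S = \ep[ N_X | S ] - {\rm Cov}( \varrho_X | S ) \preceq \ep[ N_X | S ]$ (compare \cite{BN}). Since $N_S \succeq 0$, it follows that
\begin{equation} \label{eq:Kcross}
K(S) \leq \ep \tr ( N_X N_S ).
\end{equation}
Cauchy--Schwarz now gives \eqref{eq:Kmono}.

If $W$ is smooth, integration by parts in $W$ shows that $\ep[ N_S | X ] = \ep[ \varrho_S \varrho_W^T | X ]$. We substitute this in \eqref{eq:Kcross}, and use Cauchy--Schwarz for the non-negative form $N_X$:
$$ K(S) \leq \ep \langle N_X \varrho_S, \varrho_W \rangle \leq \big( \ep \langle N_X \varrho_S, \varrho_S \rangle \big)^{1/2} \big( \ep \langle N_X \varrho_W, \varrho_W \rangle \big)^{1/2}. $$
The first expectation on the right is at most $J(S)/s$ by \eqref{eq:hessbd}. The second equals $\tr( \JJ(X) \JJ(W) )$ by independence.
\end{proof}

\begin{proposition} \label{prop:holder}
Let $n \geq 3$, and let $B$ be the matrix given by Proposition \ref{prop:position} for the first three summands. Then $J(S_n) < \infty$, and for $0 < t \leq 1$
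\begin{equation} \label{eq:holder}
\tr \big( B \JJ(S_n) \big) \leq \tr \big( B \JJ(S_n + Z_{tB}) \big) + C d \, t^{1/40}.
\end{equation}
\end{proposition}
\begin{proof}
For $0 < s \leq 1$ and $i \leq 3$, put $X_i^s = B^{-1/2} Y_i + Z_s$, with independent Gaussian terms. By \eqref{eq:pos1} we have $\JJ(X_i^s) \preceq s^{a-1} \Id$. For $k \leq 3$, write $T_k^s = X_1^s + \ldots + X_k^s$ and $g_k(s) = J(T_k^s)^{1/2}$. Then
$$ g_k(1) \leq \sqrt{d}, \qquad g_1(s) \leq \sqrt{d} \, s^{(a-1)/2}. $$
For $k = 2, 3$, we apply \eqref{eq:Kprod} with $X = X_k^s$ and $W = T_{k-1}^s$ to obtain
\begin{equation} \label{eq:Kk}
K(T_k^s) \leq s^{a/2 - 1} g_k(s) \, g_{k-1}(s).
\end{equation}
The Gaussian term in $T_k^s$ has covariance $ks \Id$, so \eqref{eq:dissipation} reads $2 g_k g_k' = - k K(T_k^s)$. Hence
$$ - g_k'(s) \leq \frac{k}{2} \, s^{a/2 - 1} g_{k-1}(s). $$
For $k=2$ the right side is at most $\sqrt{d} \, s^{a - 3/2}$, and integrating over $(s,1)$ gives $g_2(s) \leq C \sqrt{d} \, s^{a - 1/2}$. For $k = 3$ the right side is then at most $C \sqrt{d} \, s^{3(a-1)/2} = C \sqrt{d} \, s^{-39/40}$. This is integrable at $0$, which is the reason for taking $a > 1/3$. So $g_3(s) \leq C \sqrt{d}$, and \eqref{eq:Kk} becomes
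$$ K(T_3^s) \leq C d \, s^{-39/40}. $$
By \eqref{eq:Kmono}, the same bound holds for $K( B^{-1/2} S_n + Z_{3s} )$. Integrating \eqref{eq:dissipation} over $(0,t)$, we obtain
$$ J( B^{-1/2} S_n ) \leq J( B^{-1/2} S_n + Z_t ) + C d \, t^{1/40} < \infty, $$
which is \eqref{eq:holder} after a change of variables.
\end{proof}

The noise in \eqref{eq:holder} may be very weak in some directions, whereas Proposition \ref{prop:smooth} requires isotropic noise. We compare the two by passing through entropy.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $S' = S_n + Z_\delta$ and $E = \JJ(S_n) - \JJ(S') \succeq 0$. By \eqref{eq:submod} and Proposition \ref{prop:entropy}, we have $h(S') - h(S_n) \leq C d \delta^{3/8}$. Using both inequalities in \eqref{eq:debruijn},
\begin{eqnarray*}
\frac{t}{2} \tr \big( B \JJ(S_n + Z_{tB}) \big) & \leq & h(S_n + Z_{tB}) - h(S_n) \\
& \leq & \big( h(S' + Z_{tB}) - h(S') \big) + \big( h(S') - h(S_n) \big) \\
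& \leq & \frac{t}{2} \tr \big( B \JJ(S') \big) + C d \, \delta^{3/8}.
\end{eqnarray*}
Take $t = \delta^{1/4}$ and combine this with \eqref{eq:holder} to get
$$ \tr(BE) \leq C d \, ( \delta^{1/160} + \delta^{1/8} ) \leq C d \, \delta^{1/160}. $$
Now work in an orthonormal eigenbasis of $B$, with eigenvalues $b_j$. Jensen's inequality gives $(E^{1/4})_{jj} \leq (E_{jj})^{1/4}$, so by H\"{o}lder's inequality
$$ \tr E^{1/4} \leq \sum_j (b_j E_{jj})^{1/4} b_j^{-1/4} \leq \big( \tr(BE) \big)^{1/4} \big( \tr B^{-1/3} \big)^{3/4}. $$
The result follows from \eqref{eq:pos2}.
\end{proof}

\section{The sharp rate of convergence} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for each $n \geq 3$ there are matrices $M, \Delta \succeq 0$ such that
\begin{equation} \label{eq:decomp}
\JJ(U_n) \preceq \Id + M + \Delta, \qquad \frac{\tr M}{d} \leq \frac{2}{n} + \frac{C}{n^2}, \qquad \frac{\tr \Delta^{1/4}}{d} \leq C e^{-cn}.
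\end{equation}
For $0 < \delta \leq 1$, write $\JJ(U_n) = n \JJ(S_n + Z_\delta) + \Delta$. Theorem \ref{thm:three} gives
$$ \tr \Delta^{1/4} \leq C d \, n^{1/4} \delta^{1/640}. $$
If $n < 200$, then \eqref{eq:decomp} holds with $\delta = 1$ and $M = (n-1) \Id$, once $C$ is large enough.

If $n \geq 200$, put $\eta = 2^{1 - n/20}$ and $\delta = n \eta \leq 1$. The bound on $\Delta$ in \eqref{eq:decomp} then holds. The vectors $Y_i' = (Y_i + Z_\eta)/\sqrt{1+\eta}$, with independent Gaussian terms, are isotropic and $2^{-n/20}$-smooth. Their normalized sum $U_n'$ satisfies
$$ n \JJ(S_n + Z_\delta) = \frac{\JJ(U_n')}{1 + \eta} \preceq \JJ(U_n'). $$
So we can take $M = \JJ(U_n') - \Id$, whose trace is bounded in Proposition \ref{prop:smooth}. This proves \eqref{eq:decomp}.

Since $M \succeq 0$, we have $\det(\Id + M + \Delta) \leq \det(\Id + M) \det(\Id + \Delta)$. We bound the first factor by the arithmetic--geometric mean inequality, and the second using $\log(1+x) \leq 4 x^{1/4}$. This gives
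$$ \det \JJ(U_n)^{1/d} \leq \left( 1 + \frac{2}{n} + \frac{C}{n^2} \right) \exp \left( C e^{-cn} \right), $$
which implies \eqref{eq:main}. For \eqref{eq:main2}, take traces in \eqref{eq:decomp} and use $\tr \Delta \leq ( \tr \Delta^{1/4} )^4$. Finally, if $n \geq (6/c) \log(2d)$, then $d^4 e^{-cn} \leq d e^{-cn/2} \leq C d/n^2$.
\end{proof}

\begin{remark}
Suppose that the laws of the $Y_i$ are all invariant under a group of orthogonal maps which acts irreducibly, as for the uniform law on a regular simplex or an $\ell_p$ ball. Then $\JJ(U_n)$ is scalar, and \eqref{eq:main} gives the matrix inequality $\JJ(U_n) \preceq (1 + 2/n + C/n^2) \Id$ for all $n \geq 3$.
\end{remark}

\section{Future work} \label{sec:future}

Our arguments leave the following questions open.
\begin{enumerate}
\item The bound on $\Jst$ holds for all $n \geq 3$, but we have proved that $\Irel(U_n) = O(d/n)$ only for $n \geq C \log(2d)$. For smaller $n$, the decomposition \eqref{eq:decomp} allows a proportion $C e^{-cn}$ of the eigenvalues of $\JJ(U_n)$ to be large. We do not know whether this can happen.
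\item Are products of exponential laws exactly extremal, so that $\Jst(U_n) \leq 2/(n-2)$ for every $n \geq 3$? Theorem \ref{thm:main} confirms this up to an error $O(1/n^2)$.
\item We have not estimated the spectral gap in \eqref{eq:johnson}. The exponential law has $\Theta^{(2)} = 1/2$ \cite{johnson}. It would be interesting to know whether the corresponding gap for log-concave laws in $\re^d$, taken over functions orthogonal to all affine functions, has a positive lower bound independent of $d$.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:small}} \label{sec:smallpf}

Let $H_1, \ldots, H_k$ be the copies of $H$, and put $\Lambda = k^{3/4}$. Define $L_i = \min(H_i, \Lambda)$ by truncating the eigenvalues, and put $Q_i = \ep L_i - L_i$, with average $\ol{Q}$. Then
$$ \Id - \ol{H} \preceq (\Id - \ep L_1) + \ol{Q}. $$
By Weyl's inequalities, $\nu$ is at most the number of eigenvalues of $\Id - \ep L_1$ above $1/4$ plus the number of eigenvalues of $\ol{Q}$ above $1/4$. Hence
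\begin{equation} \label{eq:count}
\nu \leq 16 \, \| \Id - \ep L_1 \|^2 + 256 \tr \ol{Q}^4.
\end{equation}

For $x \geq 0$ we have $0 \leq x - \min(x,\Lambda) \leq x^2/(4\Lambda)$, so $0 \preceq \Id - \ep L_1 \preceq \ep H^2/(4 \Lambda)$. By Corollary \ref{cor:contraction}, the first term of \eqref{eq:count} is at most $4d/\Lambda^2 = 4 d k^{-3/2}$.

The $Q_i$ are independent and centred, have operator norm at most $\Lambda$, and satisfy $\ep Q_i^2 \preceq \ep L_i^2 \preceq \ep H^2$. Expanding the fourth power and using $\tr(Q_1 Q_2 Q_1 Q_2) \leq \tr(Q_1^2 Q_2^2)$, we obtain
$$ k^4 \, \ep \tr \ol{Q}^4 \leq k \Lambda^2 \tr \ep H^2 + 3 k^2 \| \ep H^2 \|^2 \leq 2 d k^{5/2} + 12 d k^2. $$
So the second term of \eqref{eq:count} also has expectation at most $C d k^{-3/2}$. \qed

\end{document}
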